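\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rt}{\mathbb{R}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wB}{\omega^{B,\nu}}
\newcommand{\wE}{\omega^{E,\nu}}
\newcommand{\wb}{\overline{\omega}}
\newcommand{\vb}{\overline{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Kn}{K_{\mathrm{near}}}
\newcommand{\Kf}{K_{\mathrm{far}}}

\title{A relative entropy proof of the global-in-time\\ inviscid limit for vortex-wave data}
\author{Claude}
\date{Autonomous unpublished manuscript}

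\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a recent theorem of Trinh T. Nguyen. The theorem states that the planar Navier--Stokes flow issued from a point vortex and a smooth, separated background converges to the vortex-wave system on any finite time interval, and that the core stays within $O(\nu t)$ of a Lamb--Oseen vortex in $L^1$. We measure the core by its entropy relative to a Gaussian and cancel the ambient strain by adding one linear functional to that entropy. A moment bound closes the estimate. No approximate solution is constructed, and no weighted energy estimate or spectral theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A small, intense vortex in a slowly varying planar flow drifts with that flow and stirs it in return. The surrounding strain tends to stretch the vortex into a filament. At large Reynolds number, however, the core spins so quickly that the stretching averages out, and the core stays almost circular while it diffuses. A quantitative justification of the point-vortex description has to capture this averaging. The purpose of this paper is to do so with elementary tools.

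The inviscid model is the vortex-wave system of Marchioro and Pulvirenti \cite{MP91}. For a vortex of unit circulation at $z(t)$ and a background vorticity $\w^E$, it reads
\begin{equation}\label{eq:VW}
\left\{
\begin{aligned}
&\partial_t\w^E+u\cdot\nabla\w^E=0,\qquad u=v^E+K(\cdot-z(t)),\qquad v^E=K\star\w^E,\\
&\dot z(t)=v^E(z(t),t),\qquad \w^E(0)=\w^E_0,\qquad z(0)=z_0,
\end{aligned}
\right.
\end{equation}
where $K(x)=x^\perp/(2\pi|x|^2)$ and $x^\perp=(-x_2,x_1)$. Its viscous counterpart is
\begin{equation}\label{eq:NS}
\partial_t\w^\nu+u^\nu\cdot\nabla\w^\nu=\nu\Delta\w^\nu,\qquad
u^\nu=K\star\w^\nu,\qquad \w^\nu(0)=\delta_{z_0}+\w_0^E,
\end{equation}
which is globally well posed for each $\nu>0$ \cite{GG}. Nguyen \cite{Ng} proved that \eqref{eq:NS} converges to \eqref{eq:VW} on every finite time interval, with explicit rates. We reprove that theorem in full by a different and much shorter argument.

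\subsection{Related results}

Marchioro and Pulvirenti \cite{MP93} showed that concentrated Euler vortices remain concentrated by controlling their moments of inertia. Marchioro \cite{Ma98} and Ceci and Seis \cite{CS} carried this approach over to viscous flows. It locates the vortices but does not describe their shape.

Gallay \cite{Ga11} determined the shape when the initial vorticity is a finite sum of Dirac masses. He built a high-order approximation of each core and estimated the remainder in an $L^2$ space with a time-dependent weight adapted to the strain. Donati and Gallay \cite{DoG} treated a vortex in a prescribed external flow. Nguyen and Nguyen \cite{NN} added a self-consistent background on a short time interval, and Nguyen \cite{Ng} removed the restriction on time. The proof in \cite{Ng} uses a corrector for the background, four correction profiles for the core, and a strain-adapted weight defined in three regions. Approximate solutions and adapted energies also underlie the results on dipoles \cite{DG} and on self-similar vortex triangles \cite{DT,Ng2}, which reach regimes not considered here.

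Our starting point is the observation of Gallay and Wayne \cite{GW} that the self-induced velocity of a positive vortex does not contribute to its entropy relative to the Gaussian. We combine this with other known ideas. The cell problem in Section~\ref{sec:drift} is the adjoint form of the equation for the deformation of the core \cite{TT,Ga11}. We use its solution as a test function, as in the perturbed test function method \cite{Ev}. The symmetrization of the nonlinear term is classical \cite{Sc}, and it is applied to high moments of the vorticity in \cite{ISG}. The $L^p$ estimate for the background follows \cite{NN}, and the shrinking cutoff in Section~\ref{sec:regular} is modeled on \cite{LM}. We have not found this combination used for the inviscid limit.

\subsection{Main result}

We begin with the known properties of the limiting solution. Existence is due to \cite{MP91}, and uniqueness and separation are proved in \cite{LM}. Given separation, smoothness propagates as for the Euler equations.

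\begin{lemma}\label{lem:separation}
Let $\w_0^E\in C_c^\infty(\Rt)$ vanish near $z_0$. Then \eqref{eq:VW} has a unique global solution. For each $T>0$, the function $\w^E$ is smooth and compactly supported in $\Rt\times[0,T]$, and there is $d>0$ such that $\w^E(\cdot,t)=0$ on $B(z(t),d)$ for $0\le t\le T$.
\end{lemma}

In particular, all derivatives of $v^E$ and $z$ are bounded for $0\le t\le T$. As in \cite{Ga11,NN,Ng}, we write $\w^\nu=\wE+\wB$, where the two components solve
\begin{equation}\label{eq:linear}
\partial_tg+u^\nu\cdot\nabla g=\nu\Delta g
\end{equation}
with initial data $\w_0^E$ and $\delta_{z_0}$, respectively. Their velocities are $v^{E,\nu}$ and $v^{B,\nu}$. The core $\wB(t)$ is a probability density. We set
\[
Z^\nu(t)=\int x\,\wB(x,t)\,dx,\qquad Z^\nu(0)=z_0,\qquad
\Gamma_{s,a}(x)=\frac1{4\pi s}e^{-|x-a|^2/(4s)}.
\]

\begin{theorem}\label{thm:main}
Let $\w_0^E\in C_c^\infty(\Rt)$ vanish near $z_0$, and let $T>0$. There is $\nu_T>0$ such that, for $0<\nu\le\nu_T$, the curve $Z^\nu$ belongs to $C^1([0,T];\Rt)$ and, for $0<t\le T$,
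\begin{align}
|Z^\nu(t)-z(t)|&\lesssim\nu t^2,\label{eq:main-center}\\
\|\wE(t)-\w^E(t)\|_{L^1\cap L^\infty}&\lesssim\nu t,\label{eq:main-wave}\\
\|\wB(t)-\Gamma_{\nu t,Z^\nu(t)}\|_{L^1}&\lesssim\nu t,\label{eq:main-core}\\
\|\wB(t)-\Gamma_{\nu t,z(t)}\|_{L^1}&\lesssim\sqrt{\nu t}.\label{eq:main-z}
\end{align}
The implicit constants depend only on $T$ and the initial data. In particular, for each $t>0$, we have $\wE(t)\to\w^E(t)$ in $L^1\cap L^\infty$ and $\wB(t)\to\delta_{z(t)}$ weak-$*$ as $\nu\to0$.
\end{theorem}

Theorem~1.2 of \cite{Ng} is this statement for some $C^1$ curve $Z^\nu$, with the bound $\nu t$ in \eqref{eq:main-center} and the bound $\nu$ in $L^4\cap L^{4/3}$ in \eqref{eq:main-wave}. It is therefore contained in Theorem~\ref{thm:main}. The proof in \cite{Ng} also yields a finer expansion of the core, which is not part of that theorem and which we do not pursue.

\subsection{Outline of the proof}

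Let $w$ be the core in self-similar variables, $G$ the Gaussian profile, $f=w-G$, and $H=\int w\log(w/G)$. The goal is $H\lesssim(\nu t)^2$. The obstacle is the self-interaction of the core, which carries the large factor $1/\nu$. It is absent from the evolution of $H$, and it enters the proof at only two places.

\paragraph{Moments of the core.}
When the self-interaction is tested against a radial function, only its part quadratic in $f$ survives. The weak assumption $\|f\|_{L^1}\le\nu^{5/6}$ then bounds the tenth moment of $w$ uniformly in $\nu$. This is the only information on the tails that we need.

\paragraph{Transport of the regular remainder.}
By the moment bound, the core acts on the background as a point vortex, up to an error $O(\nu t)$. Hence \eqref{eq:main-center} and \eqref{eq:main-wave} follow by comparing $\wE$ directly with $\w^E$. Only a mass $O((\nu t)^2)$ of background vorticity reaches the vortex, so the ambient stream function seen by the core is, to the required accuracy, a harmonic polynomial $\psi$.

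\paragraph{Cancellation of the ambient strain.}
The main term in $H'$ is $-\frac12\int f\,\partial_\theta\psi$. We find a test function $\phi$ for which the linearized self-interaction contributes exactly $\int f\,\partial_\theta\psi$ to the derivative of $\nu t\int\phi f$. It follows that
\[
\frac{d}{dt}\Big(H+\frac{\nu t}2\int\phi f\Big)\lesssim H+\nu\sqrt H+\nu^2t .
\]
Gronwall's inequality gives $H\lesssim(\nu t)^2$, which improves the assumption on $f$.

\paragraph{Organization of the paper.}
Section~\ref{sec:variables} derives the basic identities and the moment bound. Section~\ref{sec:regular} treats the regular remainder. Section~\ref{sec:drift} expands the drift and constructs $\phi$, Section~\ref{sec:core} estimates the entropy, and Section~\ref{sec:closure} concludes. Appendix~\ref{app} states the standard facts about \eqref{eq:linear} and $K$ that we use.

\paragraph{Notation.}
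Constants denoted by $C$ or implicit in $\lesssim$ and $O(\cdot)$ depend only on $T$ and the initial data, whereas $C_\nu$ may also depend on $\nu$. Integrals without a domain are over $\Rt$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\jx=(1+|\xi|^2)^{1/2}$, $\partial_\theta=\xi^\perp\cdot\nabla$, and $N=\frac1{2\pi}\log|\cdot|$, so that $K=\nabla^\perp N$. The Oseen profile satisfies
\[
G(\xi)=\frac{e^{-q}}{4\pi},\qquad K\star G=\Omega\,\xi^\perp,\qquad
\Omega=\frac{1-e^{-q}}{8\pi q},\qquad\text{where } q=\frac{|\xi|^2}4 .
\]
We abbreviate $Z=Z^\nu$ and $\eps=\sqrt{\nu t}$, and we set
\[
\wb=\wE-\w^E,\qquad \vb=K\star\wb,\qquad
\|\wb\|=\|\wb\|_1+\|\wb\|_\infty,\qquad \cD=\|\wb\|+|Z-z| .
\]
Finally, with $d$ as in Lemma~\ref{lem:separation}, let
\begin{equation}\label{eq:r}
\kappa=\sup_{0\le t\le T}\|\nabla v^E(t)\|_\infty,\qquad r=\tfrac12d\,e^{-\kappa T}.
\end{equation}
We always assume that $\nu\le1$, $\nu T\le1$, and $\nu^{5/6}\le r/4$.

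\section{Vortex variables and the relative entropy}\label{sec:variables}

\subsection{Two identities}

Since $K$ is odd, $\int v^{B,\nu}\wB=0$. Hence, for $t>0$,
\begin{equation}\label{eq:Zdot}
\dot Z=\int v^{E,\nu}\,\wB\,dx.
\end{equation}
Define the rescaled core and the ambient drift by
\[
w(\xi,t)=\eps^2\wB(Z+\eps\xi,t),\qquad f=w-G,\qquad
b(\xi,t)=\frac{v^{E,\nu}(Z+\eps\xi,t)-\dot Z}{\eps}.
\]
Then $w>0$, $\nabla\cdot b=0$, and
\begin{equation}\label{eq:constraints}
\int w=1,\qquad\int\xi\,w=0,\qquad\int b\,w=0.
\end{equation}
The chain rule turns \eqref{eq:linear} into
\begin{equation}\label{eq:w}
\partial_tw+\Big(b+\frac1{\nu t}K\star w\Big)\cdot\nabla w=\frac1t\cL w,\qquad
\cL w=\nabla\cdot\big(\nabla w+\tfrac12\xi w\big).
\end{equation}
We study $w$ through its entropy, its Fisher information, and one moment:
\[
H=\int w\log\frac wG,\qquad I=\int w\,\Big|\nabla\log\frac wG\Big|^2,\qquad m=\int\jx^{10}w\ \ge1 .
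\]
For a test function $\phi$, let
\begin{equation}\label{eq:operators}
\begin{gathered}
\cL^*\phi=\Delta\phi-\tfrac12\xi\cdot\nabla\phi,\qquad
\cA\phi=\Omega\,\partial_\theta\phi+\tfrac12N\star(G\,\partial_\theta\phi),\\
\cB_\phi=\int f\,(K\star f)\cdot\nabla\phi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:identities}
Let $\phi(\xi,t)$ be smooth for $t>0$, and suppose that $\phi$, $\partial_t\phi$, $\nabla\phi$, $\nabla^2\phi$ grow at most polynomially in $\xi$, locally uniformly in $t$. Then
\begin{equation}\label{eq:weak}
\frac d{dt}\int\phi\,w=\int\Big(\partial_t\phi+\frac1t\cL^*\phi+b\cdot\nabla\phi\Big)w
+\frac1{\nu t}\Big(\int f\,\cA\phi+\cB_\phi\Big).
\end{equation}
If $|\nabla^2\phi|\le M\jx^k$ with $k\ge0$, then
\begin{equation}\label{eq:B}
|\cB_\phi|\le M\,\|f\|_1\,\|\jx^kf\|_1 .
\end{equation}
Moreover, $H$ is locally absolutely continuous on $(0,T]$, and
\begin{equation}\label{eq:entropy}
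H'=-\frac It+\frac12\int(\xi\cdot b)\,f .
\end{equation}
\end{lemma}

\begin{proof}
At positive times, $w$ and its derivatives have Gaussian decay (Appendix~\ref{app}), so we may integrate by parts. Test \eqref{eq:w} against $\phi$ and insert $w=G+f$ in $\int w\,(K\star w)\cdot\nabla\phi$. The term without $f$ is $\int G\,\Omega\,\partial_\theta\phi=0$, and the quadratic term is $\cB_\phi$. The linear terms are $\int f\,\Omega\,\partial_\theta\phi$ and
\[
\int G\,\nabla^\perp(N\star f)\cdot\nabla\phi
=-\int(N\star f)\,\nabla^\perp G\cdot\nabla\phi
=\frac12\int f\,N\star(G\,\partial_\theta\phi).
\]
This proves \eqref{eq:weak}. Because $K$ is odd,
\begin{equation}\label{eq:sym}
\int g\,(K\star g)\cdot\nabla\phi
=\frac12\iint K(\xi-\eta)\cdot\big(\nabla\phi(\xi)-\nabla\phi(\eta)\big)\,g(\xi)g(\eta)\,d\xi\,d\eta
\end{equation}
for $g=f$ and for $g=w$. The kernel is bounded by $\frac M{2\pi}(\jx^k+\langle\eta\rangle^k)$, which gives \eqref{eq:B}.

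For the entropy, note that $\cL w=\nabla\cdot(w\nabla\log(w/G))$, so diffusion contributes $-I/t$. A divergence-free drift $U$ preserves $\int w\log w$, so it contributes only $\frac12\int(\xi\cdot U)w$. For $U=K\star w$ this vanishes, by \eqref{eq:sym} with $\phi=|\xi|^2$. For $U=b$ we may replace $w$ by $f$, because $\int(\xi\cdot b)G=-2\int b\cdot\nabla G=0$. To justify the computation where $w$ is small, replace $w\log w$ by $(w+\delta)\log(w+\delta)-\delta\log\delta$, integrate in time, and let $\delta\to0$. The dissipation $\int|\nabla w|^2/(w+\delta)$ converges monotonically, and the other terms converge by domination.
\end{proof}

The entropy controls $f$ through the Hellinger distance; compare the weighted inequalities in \cite{BV}.

\begin{lemma}\label{lem:hellinger}
We have $\|f\|_1\le2\sqrt H$ and $\|\jx^5f\|_1\lesssim\sqrt{mH}$.
\end{lemma}

\begin{proof}
Since $-\log y\ge1-y$,
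\[
H=-2\int w\log\sqrt{G/w}\ \ge\ 2-2\int\sqrt{wG}=\int\big(\sqrt w-\sqrt G\big)^2 .
\]
Write $f=(\sqrt w-\sqrt G)(\sqrt w+\sqrt G)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Initial traces}

\begin{lemma}\label{lem:traces}
Fix $\nu>0$. Then $Z\in C^1([0,T];\Rt)$, the functions $m$ and $H$ are bounded on $(0,T]$, and $H(t)\to0$ and $\cD(t)\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
The Gaussian bound \eqref{eq:gauss} gives $|Z-z_0|\le\int|x-z_0|\,\wB\le C_\nu\sqrt t$, and then $w\le C_\nu e^{-|\xi|^2/10}$. Thus $m$ and $H$ are bounded. By \eqref{eq:wave-trace} and \eqref{eq:BS}, we have $\cD(t)\to0$, the field $v^{E,\nu}$ is bounded, and $v^{E,\nu}(t)\to v^E(0)$ uniformly. It follows from \eqref{eq:Zdot} that $\dot Z(t)\to v^E(z_0,0)$, so $Z$ is $C^1$ up to $t=0$.

We also have $|b|\le C_\nu t^{-1/2}$. The Gaussian logarithmic Sobolev inequality \cite{Gr} states that $H\le I$. Hence \eqref{eq:entropy} gives $(tH)'\le C_\nu\sqrt t$. Since $tH\to0$, we obtain $H\le C_\nu\sqrt t$.
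\end{proof}

\subsection{The moment bound}

From here to the end of Section~\ref{sec:core}, we fix $T_*\in(0,T]$ and assume that
\begin{equation}\label{eq:bootstrap}
\|f(t)\|_1+\cD(t)\le\nu^{5/6},\qquad0<t\le T_* .
\end{equation}
All estimates are stated for $0<t\le T_*$, and their constants do not depend on $T_*$.

\begin{proposition}\label{prop:moment}
Under \eqref{eq:bootstrap}, we have $m(t)\lesssim1$.
\end{proposition}

\begin{proof}
By \eqref{eq:Zdot}, $\eps\,b(\xi)=\int[v^{E,\nu}(Z+\eps\xi)-v^{E,\nu}(Z+\eps\eta)]\,w(\eta)\,d\eta$. Here $v^{E,\nu}=v^E+\vb$, where $v^E$ is Lipschitz and $\|\vb\|_\infty\le\|\wb\|$ by \eqref{eq:BS}. Therefore
\begin{equation}\label{eq:b-rough}
|b(\xi,t)|\lesssim|\xi|+m^{1/10}+\eps^{-1}\|\wb\| .
\end{equation}
Apply \eqref{eq:weak} with $\phi=\jx^{10}$. This function is radial, so $\cA\phi=0$, and it satisfies $\cL^*\phi\le-5\phi+C\jx^8$. Since $t\eps^{-1}\|\wb\|\le\sqrt T\nu^{1/3}$, estimate \eqref{eq:b-rough} gives
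\[
t\int|b\cdot\nabla\phi|\,w\lesssim tm+m^{9/10}.
\]
By \eqref{eq:B}, H\"older's inequality, and \eqref{eq:bootstrap},
\[
\frac{|\cB_\phi|}\nu\lesssim\frac1\nu\|f\|_1\|\jx^8f\|_1
\le\frac1\nu\|f\|_1^{6/5}\|\jx^{10}f\|_1^{4/5}\lesssim m^{4/5}.
\]
Thus $tm'\le-5m+C(tm+m^{9/10})$, and Young's inequality yields $(tm)'\le C(1+tm)$. By Lemma~\ref{lem:traces}, $tm\to0$ as $t\to0^+$. Gronwall's inequality gives $tm\le e^{Ct}-1\lesssim t$.
\end{proof}

\section{Estimate for the regular remainder}\label{sec:regular}

\begin{proposition}\label{prop:regular}
Under \eqref{eq:bootstrap},
\begin{equation}\label{eq:regular}
\|\wb(t)\|\lesssim\nu t,\qquad|Z(t)-z(t)|\lesssim\nu t^2,\qquad
\int_{B(z(t),r)}|\wb(x,t)|\,dx\lesssim(\nu t)^2 .
\end{equation}
\end{proposition}

Using a smooth cutoff, write $K=\Kn+\Kf$, where $\Kn$ is supported in $B(0,r/2)$ and satisfies $|\Kn|\le|K|$, and $\Kf$ is smooth with bounded derivatives.

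\begin{lemma}\label{lem:far}
Under \eqref{eq:bootstrap},
\[
|\dot Z-\dot z|+\sup_{|x-z(t)|\ge r}|u^\nu(x,t)-u(x,t)|\lesssim\cD+\nu t .
\]
\end{lemma}

\begin{proof}
Let $F$ have bounded first and second derivatives. Taylor's formula at $Z$, together with $\int\xi w=0$ and $m\lesssim1$, gives
\begin{equation}\label{eq:average}
\Big|\int F\,\wB-F(z)\Big|\lesssim\|\nabla F\|_\infty|Z-z|+\|\nabla^2F\|_\infty\,\eps^2 .
\end{equation}
Taking $F=v^E$ and using \eqref{eq:Zdot} and $\|\vb\|_\infty\le\cD$, we obtain the bound on $\dot Z-\dot z$.

For $|x-z|\ge r$, we have
\[
u^\nu(x)-u(x)=\vb(x)+\big[(\Kf\star\wB)(x)-\Kf(x-z)\big]+(\Kn\star\wB)(x).
\]
The bracket is controlled by \eqref{eq:average} with $F=\Kf(x-\cdot)$. The last term involves only points $y$ with $|y-z|\ge r/2$. Such points satisfy $|y-Z|\ge r/4$, because $|Z-z|\le\nu^{5/6}\le r/4$. The mass of $\wB$ in this region is at most $(4\eps/r)^{10}m$, and $\|\wB\|_\infty\lesssim\eps^{-2}$ by \eqref{eq:nash}. Hence \eqref{eq:BS} with $\rho=\eps^4$ bounds the last term by $C(\eps^2+\eps^6)\lesssim\nu t$.
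\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
\emph{Step 1: the global bounds.}
The remainder solves
\[
\partial_t\wb+u^\nu\cdot\nabla\wb-\nu\Delta\wb=\nu\Delta\w^E-(u^\nu-u)\cdot\nabla\w^E .
\]
The right-hand side is supported in $\{|x-z|\ge d\}$. By Lemma~\ref{lem:far}, its norm in $L^1\cap L^\infty$ is $O(\nu+\cD)$. The estimate \eqref{eq:duhamel}, the bound on $\dot Z-\dot z$, and $\cD(0^+)=0$ give
\[
\cD(t)\lesssim\int_0^t(\nu+\cD(s))\,ds .
\]
Thus $\cD\lesssim\nu t$. Lemma~\ref{lem:far} now gives $|\dot Z-\dot z|\lesssim\nu t$, so $|Z-z|\lesssim\nu t^2$.

\smallskip
\noindent\emph{Step 2: the bound near the vortex.}
Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,d/2]$ and $\zeta=0$ on $[d,\infty)$. Set
\[
\chi(x,t)=\zeta\big(e^{\kappa t}|x-z(t)|\big).
\]
By \eqref{eq:r}, $\chi=1$ on $B(z,r)$. Also $\chi=0$ outside $B(z,d)$, and $\wE=\wb$ inside that ball. Since $K(x-z)$ is orthogonal to $x-z$,
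\[
(\partial_t+u\cdot\nabla)\big(e^{\kappa t}|x-z|\big)
=e^{\kappa t}\Big(\kappa|x-z|+\frac{x-z}{|x-z|}\cdot\big(v^E(x)-v^E(z)\big)\Big)\ge0 ,
\]
and so $(\partial_t+u\cdot\nabla)\chi\le0$. The function $|\wE|$ is a weak subsolution of \eqref{eq:linear}. Testing against $\chi$ and using Lemma~\ref{lem:far} and Step~1, we find
\[
\frac d{dt}\int\chi\,|\wb|\le\int\big((u^\nu-u)\cdot\nabla\chi+\nu\Delta\chi\big)|\wb|
\lesssim(\nu t+\nu)\|\wb\|_1\lesssim\nu^2t .
\]
Integration from $t=0$ proves the last estimate in \eqref{eq:regular}.
\end{proof}

\section{Expansion of the ambient drift and the cell problem}\label{sec:drift}

\subsection{Expansion of the drift}

For $n=2,3$, let $\psi_n(\cdot,t)$ be the homogeneous term of degree $n$ in the Taylor expansion of $N\star\w^E(t)$ at $z(t)$. By Lemma~\ref{lem:separation}, $\psi_n$ is a harmonic polynomial, so it is a linear combination of $|\xi|^n\cos n\theta$ and $|\xi|^n\sin n\theta$. Its coefficients are smooth on $[0,T]$ and independent of $\nu$. Set
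\[
\psi=\psi_2+\eps\,\psi_3 .
\]

\begin{lemma}\label{lem:drift}
Under \eqref{eq:bootstrap}, for all $\xi\in\Rt$,
\begin{equation}\label{eq:drift}
|b|\lesssim\jx,\qquad|b-\nabla^\perp\psi|\lesssim\big(\nu t+\sqrt H\big)\jx^3 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:b-rough} and Propositions~\ref{prop:moment} and~\ref{prop:regular}. For the second, we claim that
\begin{equation}\label{eq:vbar}
|\vb(x)-\vb(z)|\lesssim\eps^2\big(\eps+|x-z|\big),\qquad x\in\Rt .
\end{equation}
Indeed, $\Kf\star\wb$ has Lipschitz constant $O(\|\wb\|_1)=O(\eps^2)$. If $|x-z|\le r/2$, then $(\Kn\star\wb)(x)$ involves only the values of $\wb$ in $B(z,r)$. It is therefore $O(\eps^3)$, by \eqref{eq:regular} and \eqref{eq:BS} with $\rho=\eps$. If $|x-z|>r/2$, then $|(\Kn\star\wb)(x)|\le\|\wb\|\lesssim\eps^2|x-z|$. This proves \eqref{eq:vbar}.

Since $|Z-z|\lesssim\eps^2$, we deduce that $\vb(Z+\eps\xi)-\vb(z)=O(\eps^3\jx)$. Taylor's formula gives
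\[
v^E(Z+\eps\xi)-v^E(Z)=v^E(z+\eps\xi)-v^E(z)+O(\eps^3|\xi|)
=\eps\,\nabla^\perp\psi+O(\eps^3\jx^3).
\]
Consequently $b=c(t)+\nabla^\perp\psi+O(\eps^2\jx^3)$ for some vector $c(t)$ independent of $\xi$. Integrate this relation against $w$. We have $\int bw=0$ by \eqref{eq:constraints}, and $\int G\,\nabla^\perp\psi=\frac12\int G\,\psi\,\xi^\perp=0$ because $\psi$ has no first angular mode. Hence
\[
|c|\lesssim\|\jx^2f\|_1+\eps^2\lesssim\sqrt H+\nu t
\]
by Lemma~\ref{lem:hellinger} and Proposition~\ref{prop:moment}.
\end{proof}

\subsection{Inversion on fixed angular modes}

The next lemma solves the radial equation that also appears in \cite{Ga11}. A contraction argument is enough for our purpose.

\begin{lemma}\label{lem:cell}
For each $n\ge2$ there is a smooth radial function $g_n$ such that $|\nabla^jg_n|\le C_n\jx^{2-j}$ for $j=0,1,2$, and
\[
\cA(g_nP)=\partial_\theta P
\]
for every homogeneous harmonic polynomial $P$ of degree $n$.
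\end{lemma}

\begin{proof}
Recall that $q=|\xi|^2/4$, and let $h(q)=G/(2\Omega)=q/(e^q-1)$. Then $\int_0^\infty h=\pi^2/6<n$. By the contraction principle, there is a bounded continuous function $a$ on $[0,\infty)$ such that
\[
a(q)=1+\frac1n\int_0^\infty\min\big\{1,(\tau/q)^n\big\}\,h(\tau)a(\tau)\,d\tau .
\]
Differentiation gives
\[
a'(q)=-q^{-n-1}\int_0^q\tau^nh(\tau)a(\tau)\,d\tau=-\int_0^1\lambda^n(ha)(\lambda q)\,d\lambda .
\]
Hence $a$ is smooth on $[0,\infty)$ and solves
\begin{equation}\label{eq:ode}
qa''+(n+1)a'+ha=0 .
\end{equation}
These formulas also show that $(a-1)^{(j)}=O(q^{-n-j})$ as $q\to\infty$, for $j=0,1,2$. Therefore $g_n=a/\Omega=8\pi(q+h)a$ satisfies the stated bounds.

The polynomial $Q=\partial_\theta P$ is again harmonic and homogeneous of degree $n$. By \eqref{eq:operators},
\[
\cA(g_nP)-Q=(a-1)Q+N\star(haQ).
\]
The Laplacian of the right-hand side is $(qa''+(n+1)a'+ha)Q$, which vanishes by \eqref{eq:ode}. Both terms tend to zero at infinity, the second because $haQ$ decays rapidly and has integral zero. Liouville's theorem completes the proof.
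\end{proof}

We now define the test function
\begin{equation}\label{eq:phi}
\phi=g_2\psi_2+\eps\,g_3\psi_3 .
\end{equation}
Since $\eps\le1$ and $t\partial_t\eps=\eps/2$, Lemma~\ref{lem:cell} gives
\begin{equation}\label{eq:phi-bounds}
\cA\phi=\partial_\theta\psi,\qquad
|\phi|+|t\partial_t\phi|+\jx|\nabla\phi|+\jx^2|\nabla^2\phi|\lesssim\jx^5 .
\end{equation}
The functions $\phi$, $\partial_t\phi$, and $\cL^*\phi$ contain only the angular modes $2$ and $3$, so their integrals against $G$ vanish. Moreover,
\begin{equation}\label{eq:orthogonal}
\int G\,\nabla^\perp\psi\cdot\nabla\phi=-\frac12\int G\,\phi\,\partial_\theta\psi=0 ,
\end{equation}
because $\int_0^{2\pi}\psi_j\,\partial_\theta\psi_k\,d\theta=0$ for all $j,k\in\{2,3\}$.

\section{Estimate for the concentrated remainder}\label{sec:core}

\begin{proposition}\label{prop:core}
Under \eqref{eq:bootstrap}, we have $H(t)\lesssim(\nu t)^2$.
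\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hellinger} and Proposition~\ref{prop:moment},
\begin{equation}\label{eq:f5}
\|\jx^5f\|_1\lesssim\sqrt H .
\end{equation}

\noindent\emph{Step 1: the entropy.}
Since $\xi\cdot\nabla^\perp\psi=-\partial_\theta\psi$, the identity \eqref{eq:entropy} and the estimates \eqref{eq:drift} and \eqref{eq:f5} give
\begin{equation}\label{eq:H-prime}
H'\le-\frac12\int f\,\partial_\theta\psi+C\big(\nu t+\sqrt H\big)\sqrt H .
\end{equation}

\noindent\emph{Step 2: the correction.}
With $\phi$ as in \eqref{eq:phi}, set
\[
J=\nu t\int\phi\,w=\nu t\int\phi\,f,\qquad\text{so that}\qquad|J|\lesssim\nu t\sqrt H .
\]
By \eqref{eq:weak} and $\cA\phi=\partial_\theta\psi$,
\[
J'=\int f\,\partial_\theta\psi+\cB_\phi+\nu\int\big(\phi+t\partial_t\phi+\cL^*\phi\big)f+\nu t\int(b\cdot\nabla\phi)\,w .
\]
We estimate the last three terms using \eqref{eq:phi-bounds} and \eqref{eq:f5}. First, \eqref{eq:B} with $k=3$ gives $|\cB_\phi|\lesssim H$. The next term is $O(\nu\sqrt H)$. For the last one, \eqref{eq:orthogonal} and \eqref{eq:drift} give
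\[
\Big|\int(b\cdot\nabla\phi)\,w\Big|
=\Big|\int(b\cdot\nabla\phi)\,f+\int G\,(b-\nabla^\perp\psi)\cdot\nabla\phi\Big|
\lesssim\sqrt H+\nu t .
\]
Hence
\begin{equation}\label{eq:J-prime}
J'\le\int f\,\partial_\theta\psi+C\big(H+\nu\sqrt H+\nu^2t\big).
\end{equation}

\noindent\emph{Step 3: cancellation of the strain.}
Combining \eqref{eq:H-prime} and \eqref{eq:J-prime}, we obtain
\[
\big(H+\tfrac12J\big)'\le C\big(H+\nu\sqrt H+\nu^2t\big).
\]
By Lemma~\ref{lem:traces}, $H+\frac12J\to0$ as $t\to0^+$, and $H_*(t)=\sup_{0<s\le t}H(s)$ is finite. Integrate in time, use $|J|\lesssim\nu t\sqrt H$, and take the supremum over earlier times. This gives
\[
H_*(t)\lesssim\nu t\sqrt{H_*(t)}+(\nu t)^2+\int_0^tH_*(s)\,ds .
\]
Young's inequality absorbs the first term on the right, and Gronwall's inequality gives $H_*(t)\lesssim(\nu t)^2$.
\end{proof}

\section{Coupled bootstrap and proof of the main theorem}\label{sec:closure}

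\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regularity of $Z^\nu$ was shown in Lemma~\ref{lem:traces}. A change of variables gives $\|f(t)\|_1=\|\wB(t)-\Gamma_{\nu t,Z(t)}\|_1$. Thus $\|f\|_1+\cD$ is continuous on $(0,T]$, and it tends to zero as $t\to0^+$ by Lemmas~\ref{lem:hellinger} and~\ref{lem:traces}. There is therefore a largest $T_*\in(0,T]$ for which \eqref{eq:bootstrap} holds.

Propositions~\ref{prop:regular} and~\ref{prop:core} and Lemma~\ref{lem:hellinger} give
\[
\|f(t)\|_1+\cD(t)\le C_0\,\nu t,\qquad0<t\le T_*,
\]
with $C_0$ independent of $\nu$ and $T_*$. Choose $\nu_T$ so that the standing assumptions on $\nu$ hold and $C_0T\nu_T^{1/6}<1$. For $\nu\le\nu_T$, the inequality in \eqref{eq:bootstrap} is then strict at $T_*$, which forces $T_*=T$. This proves \eqref{eq:main-wave} and \eqref{eq:main-core}, and \eqref{eq:main-center} follows from \eqref{eq:regular}.

Finally,
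\[
\|\Gamma_{\nu t,Z}-\Gamma_{\nu t,z}\|_1\le\frac{|Z-z|}{\sqrt{\nu t}}\,\|\nabla G\|_1\lesssim\sqrt{\nu t}.
\]
Together with \eqref{eq:main-core} and $\nu t\le1$, this yields \eqref{eq:main-z}. Since $T$ is arbitrary and $\Gamma_{\nu t,z(t)}\to\delta_{z(t)}$ weak-$*$, the convergence statements follow.
\end{proof}

\appendix
\section{Transport and Biot--Savart estimates}\label{app}

The following facts are quoted. Parts (i) and (ii) are in \cite[Sections~2.1 and~3]{GG}, where they are derived from \cite{Os,CL} and stated for unit viscosity. Part (iii) is Nash's bound \cite{Na}, which is unaffected by a divergence-free drift; see \cite{CL}.

\begin{lemma}
Fix $\nu>0$ and $T>0$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:linear} has a fundamental solution $\cP(x,t;y,s)$, defined for $0\le s<t\le T$. It has integral one in $x$ and in $y$, and
\begin{equation}\label{eq:gauss}
0<\cP(x,t;y,s)\le\frac{C_\nu}{t-s}\exp\Big(-\frac{|x-y|^2}{5\nu(t-s)}\Big).
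\end{equation}
\item[(ii)] The components $\wB(x,t)=\cP(x,t;z_0,0)$ and $\wE(x,t)=\int\cP(x,t;y,0)\,\w_0^E(y)\,dy$ are smooth for $t>0$ and belong to $C((0,T];L^1\cap L^\infty)$.
\item[(iii)] With an absolute constant $C$,
\begin{equation}\label{eq:nash}
\|\wB(t)\|_\infty\le C(\nu t)^{-1}.
\end{equation}
\end{enumerate}
\end{lemma}

We use three consequences. First, on compact subintervals of $(0,T]$, the field $u^\nu$ is bounded with all its derivatives. Interior parabolic estimates therefore extend the Gaussian decay of the two components to their derivatives.

Second, $\cP$ is a contraction on every $L^p$. If $\partial_tg+u^\nu\cdot\nabla g-\nu\Delta g=F$, then Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|g(t)\|_p\le\|g(t_0)\|_p+\int_{t_0}^t\|F(s)\|_p\,ds,\qquad0<t_0<t,\quad1\le p\le\infty .
\end{equation}

Third, $\wE(x,t)-\w_0^E(x)=\int\cP(x,t;y,0)\big(\w_0^E(y)-\w_0^E(x)\big)dy$. Combining \eqref{eq:gauss} with $\|\w_0^E(\cdot+y)-\w_0^E\|_p\le|y|\,\|\nabla\w_0^E\|_p$, we obtain
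\begin{equation}\label{eq:wave-trace}
\|\wE(t)-\w_0^E\|_{L^1\cap L^\infty}\le C_\nu\sqrt t .
\end{equation}

The only Biot--Savart estimate we need comes from splitting the integral at $|x-y|=\rho$:
\begin{equation}\label{eq:BS}
\int|K(x-y)|\,|g(y)|\,dy\le\rho\,\|g\|_\infty+\rho^{-1}\|g\|_1,\qquad x\in\Rt,\quad\rho>0 .
\end{equation}

\begin{thebibliography}{99}
\small

\bibitem{BV} F. Bolley and C. Villani, Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005), 331--352.

\bibitem{CL} E. A. Carlen and M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation, \emph{Duke Math. J.} 81 (1995), 135--157.

\bibitem{CS} S. Ceci and C. Seis, On the dynamics of vortices in viscous 2D flows, arXiv:2203.07185.

\bibitem{DG} M. Dolce and Th. Gallay, The long way of a viscous vortex dipole, arXiv:2407.13562.

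\bibitem{DT} M. Dolce and A. Tirotta, Long-time dynamics of viscous Gr\"obli triangles, arXiv:2610.30038.

\bibitem{DoG} M. Donati and Th. Gallay, Fast relaxation of a viscous vortex in an external flow, arXiv:2503.20643.

\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{GG} I. Gallagher and Th. Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity, \emph{Math. Ann.} 332 (2005), 287--327.

\bibitem{Ga11} Th. Gallay, Interaction of vortices in weakly viscous planar flows, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 445--490.

\bibitem{GW} Th. Gallay and C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier--Stokes equation, \emph{Comm. Math. Phys.} 255 (2005), 97--129.

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975), 1061--1083.

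\bibitem{ISG} D. Iftimie, T. C. Sideris, and P. Gamblin, On the evolution of compactly supported planar vorticity, \emph{Comm. Partial Differential Equations} 24 (1999), 1709--1730.

\bibitem{LM} C. Lacave and E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009), 1138--1163.

\bibitem{Ma98} C. Marchioro, On the inviscid limit for a fluid with a concentrated vorticity, \emph{Comm. Math. Phys.} 196 (1998), 53--65.

\bibitem{MP91} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in \emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange}, North-Holland, 1991, 79--95.

\bibitem{MP93} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993), 49--61.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

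\bibitem{NN} Toan T. Nguyen and Trinh T. Nguyen, The inviscid limit of Navier--Stokes equations for vortex-wave data on $\mathbb R^2$, \emph{SIAM J. Math. Anal.} 51 (2019), 2575--2598.

\bibitem{Ng} Trinh T. Nguyen, Global-in-time inviscid limit of the Navier--Stokes equations for vortex-wave data, arXiv:2609.32233.

\bibitem{Ng2} Trinh T. Nguyen, The inviscid limit of 2D Navier--Stokes near a self-similar vortex collapse, arXiv:2610.25367.

\bibitem{Os} H. Osada, Diffusion processes with generators of generalized divergence form, \emph{J. Math. Kyoto Univ.} 27 (1987), 597--619.

\bibitem{Sc} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\bibitem{TT} L. Ting and C. Tung, Motion and decay of a vortex in a nonuniform stream, \emph{Phys. Fluids} 8 (1965), 1039--1051.

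\end{thebibliography}

\end{document}
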